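\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\title{The analytic Bergman kernel by iterated division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a compact real-analytic K\"ahler manifold, the Bergman kernel of the
$N$-th power of the prequantum bundle is given by an analytic symbol, up
to an error $O(e^{-cN})$. This theorem is due to
Rouby--Sj\"ostrand--V\~u Ng\d{o}c and to Deleporte. We give a short proof
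based on Cauchy's inequalities, integration by parts and H\"ormander's
$L^2$ estimate.

The symbol is obtained by iterating one explicit operator, which consists
of a division followed by one derivative. The division is bounded, by the
Schwarz lemma, and this controls both the coefficients and the remainder.
As applications, we recover the composition and inversion of analytic
Toeplitz operators and the exponential decay of their eigenfunctions.
\end{abstract}

\section{Introduction}

The Bergman kernel $S_N$ of the $N$-th power of a positive line bundle has
an asymptotic expansion in powers of $N^{-1}$. Zelditch conjectured that,
for a real-analytic metric, the $k$-th coefficient $a_k$ grows at most
like $R^kk!$, and that the first $cN$ terms describe $S_N$ with an
exponentially small error. The conjecture was proved in \cite{RSV} and
\cite{Del}, and again in \cite{Cha,HX,DHS}.

In this article we derive it from a formula of the form
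\[
  a_k=(P^kA)|_{z=0}.
\]
Here $A$ is an explicit holomorphic function of three variables $(x,z,w)$,
and the operator $P$ divides once by $z$ and differentiates once in $w$.
Division by a coordinate is a bounded operation on the bounded holomorphic
functions of a polydisc. Hence $P^k$ costs only $k$ derivatives, which
accounts for the factor $k!$. Each application of $P$ corresponds to one
integration by parts in a reproducing formula. The remainder after $k$
steps is therefore $N^{-k}P^kA$, and it needs no separate estimate.

\subsection{Bergman kernels and analytic symbols}

Throughout, $(M,\omega)$ is a compact K\"ahler manifold of complex
dimension $d$, which is quantizable and real-analytic. This means that
there is a holomorphic Hermitian line bundle $L$ whose local holomorphic
frames $\mathbf e$ satisfy $|\mathbf e|^2=e^{-\phi}$, with $\phi$
real-analytic and $\omega=\frac{i}{2\pi}\partial\dbar\phi$. We integrate
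against $\omega^d/d!$, and scalar products are linear in their first
argument.

We write $S_N$ for the orthogonal projector of $L^2(M,L^{\otimes N})$ onto
the space $H^0(M,L^{\otimes N})$ of holomorphic sections. Its kernel is
$S_N(x,y)=\sum_i s_i(x)\otimes\overline{s_i(y)}$, for any orthonormal
basis $(s_i)$ of that space. The Toeplitz operator of a function $f$ is
$T_N(f)=S_Nf$, acting on $H^0(M,L^{\otimes N})$.

In a chart, let $\psi$ be the holomorphic function such that
$\psi(y,\bar y)=\phi(y)$. The expression
\[
  \Psi(x,y)=e^{\psi(x,\bar y)}\,\mathbf e(x)\otimes\overline{\mathbf e(y)}
\]
defines a section of $L\boxtimes\overline L$ near the diagonal,
independent of the chart and the frame. We only consider neighbourhoods
$U$ of the diagonal on which $|\Psi|\leq e^{-\dist^2/C}$ for some $C$. By
\eqref{eq:positive} below, all small neighbourhoods have this property.

We use the symbol classes of \cite{Del}. Fix a finite cover of $M$ by open
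sets, each relatively compact in a holomorphic chart. We let
$\|f\|_{C^j(U)}$ be the supremum over $U$ of
$\sum_{|\nu|=j}|\partial^\nu f|$, computed in the products of these charts.

\begin{defn}
The space $S^{r,R}_m(U)$ consists of the sequences $f=(f_k)_{k\geq0}$ of
functions on $U$, holomorphic in $x$ and anti-holomorphic in $y$, such that
\[
  \|f_k\|_{C^j(U)}\leq C\,\frac{r^jR^k(j+k)!}{(j+k+1)^m}
  \qquad\text{for all }j,k\geq0.
\]
The best constant $C$ is the norm of $f$, and we call $f$ an
\emph{analytic symbol}. For $0<c<1/R$ we set
$f(N)=\sum_{k\leq cN}N^{-k}f_k$. The \emph{covariant Toeplitz operator}
$T_N^{cov}(f)$ has kernel $N^d\Psi^Nf(N)$ on $U$, and $0$ outside $U$.
\end{defn}

\begin{rem}\label{rem:symbols}
For $k\leq cN$ one has $N^{-k}|f_k|\leq C(cR)^k$. Thus $f(N)$ is bounded,
and a change of $c$ modifies it by an exponentially small amount.

To check that $f$ is an analytic symbol on $U$, it is enough to have
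$|f_k|\leq C(Kk)^k$ on a neighbourhood of the closure of $U$. Indeed,
Cauchy's inequalities and $k^k\leq e^kk!$ then give $f\in S_0^{r_0,R_0}(U)$
for some $r_0,R_0$. Since $j+k+1\leq2^{j+k}$, this space embeds in
$S^{r,R}_m(U)$, with norm at most $1$, whenever $r\geq2^mr_0$ and
$R\geq2^mR_0$.
\end{rem}

The only non-elementary result that we quote is the $L^2$ estimate for
$\dbar$ on a positive line bundle \cite{Hor,Dem}. It holds for smooth
metrics, and the following weak form is enough.

\begin{prop}\label{prop:Hormander}
There exist $C$ and $N_0$ such that, for $N\geq N_0$, every smooth section
$v$ of $L^{\otimes N}$ satisfies
$\|v-S_Nv\|_{L^2}\leq C\|\dbar v\|_{L^2}$.
\end{prop}

\subsection{Statement of the results}

Our main purpose is a new proof of the following result, which is the
first theorem of \cite{Del}.

\begin{theorem}\label{thr:Bergman}
There exist a neighbourhood $U$ of the diagonal in $M\times M$, positive
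constants $r,R,m,c,c',C$ and a symbol $a\in S^{r,R}_m(U)$ such that, for
all $N\geq1$ and all $x,y\in M$,
\[
  \Big|S_N(x,y)-\mathbf 1_U(x,y)\,\Psi^N(x,y)
  \sum_{0\leq k\leq cN}N^{d-k}a_k(x,y)\Big|\leq Ce^{-c'N}.
\]
\end{theorem}

The same lemmas also give the two other theorems of \cite{Del}. These play
no part in our proof of Theorem \ref{thr:Bergman}. Errors between
operators are measured in the $L^2$ operator norm.

\begin{theorem}\label{thr:calculus}
Let $U$ be a small enough neighbourhood of the diagonal. There exist a
bilinear product $\sharp$ on the analytic symbols on $U$ and a constant
$C_0$ with the following properties.
\begin{enumerate}
\item For $m\geq0$, $r\geq C_0$ and $R\geq C_0r^2$, the product is
continuous from $S^{r,R}_m(U)\times S^{2r,2R}_m(U)$ to $S^{2r,2R}_m(U)$.
There is $c'>0$ such that, for all $f$ and $g$ in these spaces,
\[
  T_N^{cov}(f)T_N^{cov}(g)=T_N^{cov}(f\sharp g)+O(e^{-c'N}).
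\]
\item If $f$ is an analytic symbol and $\inf_U|f_0|>0$, there is an
analytic symbol $g$ on $U$ such that
$T_N^{cov}(f)T_N^{cov}(g)=S_N+O(e^{-c'N})$ for some $c'>0$. Moreover there
is $C_f$ such that $\|g\|_{S^{r,R}_m}\leq C_f\|f\|_{S^{r,R}_m}$ whenever
$r,R\geq2^mC_f$.
\end{enumerate}
\end{theorem}

If $f_0$ has no zero on the diagonal, the hypothesis of the second part
holds after shrinking $U$.

\begin{theorem}\label{thr:decay}
Let $f$ be a real-analytic function on $M$. Suppose that
$T_N(f)u_N=\lambda_Nu_N$, with $\|u_N\|_{L^2}=1$ and $\lambda_N\to E$. If
$V\subset M$ lies at positive distance from $\{f=E\}$, then
$\sup_V|u_N|\leq Ce^{-c'N}$ for some $C,c'>0$.
\end{theorem}

\subsection{Earlier proofs and sources of the method}

The known proofs of Theorem \ref{thr:Bergman} are of two kinds. Those of
Rouby, Sj\"ostrand and V\~u Ng\d{o}c \cite{RSV} and of Deleporte, Hitrik
and Sj\"ostrand \cite{DHS} obtain $a$ by inverting an analytic Fourier
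integral operator, within the theory of \cite{Sj}. Those of Deleporte
\cite{Del}, Charles \cite{Cha} and Hezari and Xu \cite{HX} start from the
smooth theory. There, the stationary phase formula expresses $a_k$ through
all the previous coefficients. One shows that the operators in this
recursion have half of their apparent order (the Wick rule), bounds their
coefficients, and solves the recursion with estimates. A further argument
then gives the exponentially small remainder. The proof below uses neither
the smooth expansion, nor a stationary phase expansion, nor a symbolic
calculus.

The closest work in method is that of Berman, Berndtsson and Sj\"ostrand
\cite{BBS}, and we follow their plan: write a local reproducing formula,
correct its amplitude by integrations by parts, and conclude with the
$\dbar$ estimate. Lemmas \ref{lem:parts} and \ref{lem:repro} are versions
of their Propositions 2.2 and 2.1, which are related to the weighted
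integral formulas of \cite{BA}; we include short proofs. In \cite{BBS},
the vector field used in the integration by parts is eliminated by means
of a differential operator of infinite order. From the resulting recursion,
Hezari, Lu and Xu \cite{HLX} obtained the bound $C^k(k!)^2$ and the
remainder $O(e^{-c\sqrt N})$.

Our contribution is to keep this vector field and to choose it by divided
differences, which turns the scheme of \cite{BBS} into a one-step
recursion with the correct growth. The two estimates involved are
classical. Division with bounds on a polydisc appears in the proof of the
Weierstrass division theorem \cite[Section 6.1]{HorBook}. Iterating
Cauchy's inequality on shrinking domains is the usual device in
Cauchy--Kovalevskaya theorems; it is applied to analytic symbols in
\cite{Sj} and to the Bergman kernel in \cite{Cha}.

\subsection{Outline}

Section \ref{sec:division} defines the operator $P$ and bounds its powers.
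Section \ref{sec:Bergman} proves Theorem \ref{thr:Bergman}. Section
\ref{sec:Toeplitz} contains the applications, Theorems \ref{thr:calculus}
and \ref{thr:decay}.

The positive constants $C$ and $c'$ may change from line to line. We always
take $N$ large, since finitely many values of $N$ can be absorbed in $C$.

\section{Division of holomorphic amplitudes}\label{sec:division}

\subsection{Local notation}\label{sec:local}

Fix a holomorphic chart centred at a point of $M$, and a frame
$\mathbf e$. We write $\Delta_s\subset\C^d$ for the open polydisc of centre
$0$ and radius $s$, and $z\cdot\zeta=\sum_iz_i\zeta_i$. The symbol $\dd y$
denotes $\pi^{-d}$ times the Lebesgue measure. Since $\phi$ is real,
$\overline{\psi(y,w)}=\psi(\bar w,\bar y)$. We set
\[
  \rho(y,w)=\det(\partial_{y_i}\partial_{w_j}\psi),\qquad
  \theta_i(x,z,w)=\int_0^1(\partial_{y_i}\psi)(x+tz,w)\,\dd t,\qquad
  H_{ij}=\partial_{w_j}\theta_i .
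\]
The volume form is then $\rho(y,\bar y)\,\dd y$, and
$z\cdot\theta(x,z,w)=\psi(x+z,w)-\psi(x,w)$.

One has $|\Psi|^2=e^{-D}$, where
$D(x,y)=\phi(x)+\phi(y)-\psi(x,\bar y)-\psi(y,\bar x)$ is Calabi's
diastasis. With $z=y-x$,
\begin{equation}\label{eq:D}
  D(x,y)=z\cdot\big(\theta(x,z,\bar y)-\theta(x,z,\bar x)\big)
  =\int_0^1z\cdot H(x,z,\bar x+t\bar z)\,\bar z\,\dd t .
\end{equation}
The matrix $H(x,0,\bar x)=(\partial_i\dbar_j\phi(x))$ is positive definite.
After a dilation of the coordinates, we may therefore assume that
$\psi,\theta,\rho^{\pm1}$ and $H^{\pm1}$ are holomorphic when each variable
ranges over $\Delta_6$, and that for some $\gamma>0$,
\begin{equation}\label{eq:positive}
  D(x,y)\geq\gamma|x-y|^2\qquad\text{for }x,y\in\Delta_3.
\end{equation}

\subsection{The operator $P$ and its powers}

An \emph{amplitude} is a holomorphic function $A(x,z,w)$ on
$\Delta_1\times\Delta_4\times\Delta_4$. For $s\leq4$ we set
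\[
  \|A\|_s=\sup_{\Delta_1\times\Delta_4\times\Delta_s}|A|.
\]
Only the domain of $w$ depends on $s$. The divided differences
\[
  \delta_jA=\frac{A(x,(z_1,\dots,z_j,0,\dots,0),w)
  -A(x,(z_1,\dots,z_{j-1},0,\dots,0),w)}{z_j}
\]
are amplitudes, and the vector $\delta A=(\delta_1A,\dots,\delta_dA)$
satisfies
\begin{equation}\label{eq:division}
  A=A|_{z=0}+z\cdot\delta A.
\end{equation}

\begin{defn}
A \emph{density} is an amplitude $\mu$ such that $\mu$ and $1/\mu$ are
bounded. Given a density, we define
\[
  PA=\mu^{-1}\dv_w\big(\mu H^{-1}\delta A\big),
  \qquad\text{where }\dv_wX=\sum_j\partial_{w_j}X_j.
\]
\end{defn}

For Theorem \ref{thr:Bergman}, the only density needed is
$\mu=\rho(x+z,w)$.

\begin{lem}\label{lem:powers}
There is a constant $K$, depending only on the chart and on bounds for
$\mu$ and $1/\mu$, such that for every amplitude $A$ and every $k\geq1$,
\[
  \|P^kA\|_3\leq(Kk)^k\|A\|_4 .
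\]
\end{lem}

\begin{proof}
For $w\in\Delta_s$, the numerator of $\delta_jA$ is bounded by $2\|A\|_s$
on the disc $|z_j|<4$ and vanishes at $z_j=0$. By the Schwarz lemma,
\begin{equation}\label{eq:Schwarz}
  \|\delta_jA\|_s\leq\tfrac12\|A\|_s .
\end{equation}
Cauchy's inequality in $w$ then gives
$\|PA\|_{s-\tau}\leq K\tau^{-1}\|A\|_s$ for $0<\tau<s\leq4$. Apply this $k$
times with $\tau=1/k$.
\end{proof}

\section{The Bergman kernel}\label{sec:Bergman}

In this section we prove Theorem \ref{thr:Bergman}, and we show that in
each chart the coefficients are
\begin{equation}\label{eq:formula}
  a_k(x,y)=\Big(P^k\,\frac{\det H}{\mu}\Big)(x,0,\bar y),
  \qquad\mu=\rho(x+z,w).
\end{equation}

\subsection{Integration by parts}

Fix $\chi\in C_c^\infty(\Delta_3,[0,1])$ equal to $1$ on $\Delta_2$. For
$x\in\Delta_1$, consider the holomorphic frame
$\sigma_x(y)=e^{\psi(y,\bar x)-\phi(x)/2}\,\mathbf e(y)$. It satisfies
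\[
  |\sigma_x(y)|^2=e^{-D(x,y)},\qquad
  \Psi(y,x)=\sigma_x(y)\otimes\overline{\sigma_x(x)}.
\]
Let $u$ be a holomorphic section of $L^{\otimes N}$ over $\Delta_3$, with
finite $L^2$ norm $\|u\|$. We write $u=u_x\sigma_x^N$, where $u_x$ is a
holomorphic function. For $t\geq N$ we set
\[
  I_t(F)=t^d\int\chi(y)\,u_x(y)\,e^{-tD(x,y)}F(x,y-x,\bar y)\,\dd y .
\]
All constants below are independent of $x$, $u$, $t$ and $N$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
  \int_{\Delta_3}|u_x|e^{-ND/2}\,\dd y\leq C\|u\|,
  \qquad\text{so that}\qquad|I_N(F)|\leq CN^d\|F\|_3\|u\|.
\end{equation}

\begin{lem}\label{lem:parts}
Let $X(z,w)$ be a bounded holomorphic map from $\Delta_4\times\Delta_3$ to
$\C^d$, which may depend on $x$. For $t\geq N$,
\[
  |I_t(\dv_wX-t\,z\cdot HX)|\leq Ce^{-\gamma t/3}\,\|u\|\sup|X|.
\]
\end{lem}

\begin{proof}
By \eqref{eq:D}, $\partial_{\bar y_j}D=\sum_iz_iH_{ij}(x,z,\bar y)$. Since
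$u_x$ is holomorphic, the quantity to bound is
\[
  t^d\int\chi\sum_j\partial_{\bar y_j}\big(u_xe^{-tD}X_j\big)\,\dd y
  =-t^d\int u_xe^{-tD}\sum_jX_j\,\partial_{\bar y_j}\chi\,\dd y .
\]
On the support of $\dd\chi$ one has $D\geq\gamma$, hence
$e^{-tD}\leq e^{-\gamma t/2}e^{-ND/2}$. We conclude by \eqref{eq:CS}.
\end{proof}

We use this lemma twice. First, the amplitude $\det H$ reproduces
holomorphic sections.

\begin{lem}\label{lem:repro}
One has $|I_N(\det H)-u_x(x)|\leq Ce^{-\gamma N/3}\|u\|$.
\end{lem}

\begin{proof}
Let $q=\theta(x,z,w)-\theta(x,z,\bar x)$ and $X=(\det H)H^{-1}q$. The matrix
$H$ is the Jacobian matrix of $w\mapsto q$, so the columns of its adjugate
$(\det H)H^{-1}$ are divergence free (Piola's identity). Hence
$\dv_wX=d\det H$, where $d$ is the dimension. Moreover
$z\cdot HX=(z\cdot q)\det H$, and $z\cdot q=D(x,y)$ at
$(z,w)=(y-x,\bar y)$, by \eqref{eq:D}. Therefore
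\[
  t\,\frac{\dd}{\dd t}I_t(\det H)=I_t(\dv_wX-t\,z\cdot HX)
  =O(e^{-\gamma t/3})\|u\|.
\]
Now let $t\to\infty$ with $N$ and $u$ fixed, and substitute
$y=x+\zeta/\sqrt t$. By \eqref{eq:D}, \eqref{eq:positive} and dominated
convergence,
\[
  I_t(\det H)\longrightarrow u_x(x)\det H(x,0,\bar x)
  \int_{\C^d}e^{-\zeta\cdot H(x,0,\bar x)\bar\zeta}\,\dd\zeta=u_x(x).
\]
It remains to integrate the derivative over $[N,\infty)$.
\end{proof}

Second, any amplitude can be replaced by one which does not depend on $z$.

\begin{lem}\label{lem:reduction}
Let $\mu$ be a density, $A$ a bounded amplitude and $0<c\leq1/(4K)$. Set
\[
  b(x,w)=\sum_{k\leq cN}N^{-k}(P^kA)(x,0,w).
\]
Then $\|b\|_3\leq2\|A\|_4$ and
\[
  |I_N(\mu A)-I_N(\mu b)|\leq Ce^{-c'N}\|A\|_4\|u\|.
\]
The constants depend on $\mu$ only through bounds for $\mu$ and $1/\mu$.
\end{lem}

\begin{proof}
Let $n=\lfloor cN\rfloor$ and $A_k=N^{-k}P^kA$. For $N\geq1/c$ we have
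$n+1\leq2cN$, so Lemma \ref{lem:powers} gives
\begin{equation}\label{eq:geometric}
  \|A_k\|_3\leq2^{-k}\|A\|_4\qquad\text{for }0\leq k\leq n+1.
\end{equation}
This bounds $b$. Together with \eqref{eq:Schwarz}, it also shows that the
vector field
\[
  X=N^{-1}\mu H^{-1}\sum_{k=0}^n\delta A_k
\]
satisfies $\|X\|_3\leq C\|A\|_4$. By the definition of $P$ and by
\eqref{eq:division},
\[
  \dv_wX-N\,z\cdot HX
  =\mu\sum_{k=0}^n\big(A_{k+1}-A_k+A_k|_{z=0}\big)
  =\mu\,(A_{n+1}-A+b).
\]
Apply $I_N$ to this identity. The left-hand side is controlled by Lemma
\ref{lem:parts}, and $|I_N(\mu A_{n+1})|\leq CN^d2^{-cN}\|A\|_4\|u\|$ by
\eqref{eq:CS} and \eqref{eq:geometric}.
\end{proof}

\subsection{Proof of Theorem \ref{thr:Bergman}}\label{sec:proof}

\textbf{First step: approximation in $L^2$.}
Take $\mu=\rho(x+z,w)$ and $A=\det H/\mu$, and let $b$ be as in Lemma
\ref{lem:reduction}. For $x\in\Delta_1$, define a smooth section of
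$L^{\otimes N}$ over $M$ by
\begin{equation}\label{eq:kappa}
  \kappa_x(y)=N^d\chi(y)\,\overline{b(x,\bar y)}\,\sigma_x^N(y).
\end{equation}
Every factor except $\chi$ is holomorphic in $y$, so
$|\dbar\kappa_x|\leq CN^de^{-\gamma N/2}$. By Proposition
\ref{prop:Hormander},
\begin{equation}\label{eq:almost-holo}
  \|\kappa_x-S_N\kappa_x\|_{L^2}\leq Ce^{-c'N}.
\end{equation}
Let $v_x\in H^0(M,L^{\otimes N})$ be defined by
$S_N(y,x)=v_x(y)\otimes\overline{\sigma_x^N(x)}$. For every
$u\in H^0(M,L^{\otimes N})$ we have $\langle u,v_x\rangle=u_x(x)$, whereas
Lemmas \ref{lem:reduction} and \ref{lem:repro} give
\[
  \langle u,S_N\kappa_x\rangle=\langle u,\kappa_x\rangle=I_N(\mu b)
  =u_x(x)+O(e^{-c'N})\|u\|_{L^2}.
\]
Thus $\|v_x-S_N\kappa_x\|_{L^2}\leq Ce^{-c'N}$, and by
\eqref{eq:almost-holo}, $\|v_x-\kappa_x\|_{L^2}\leq Ce^{-c'N}$.

\medskip
\noindent\textbf{Second step: pointwise approximation.}
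On a coordinate ball $B$ of centre $y$ and radius $1/N$, the weight
$e^{-N\phi}$ varies by a bounded factor. The mean value inequality then
gives $|v(y)|\leq CN^d\|v\|_{L^2(B)}$ for every section $v$ holomorphic on
$B$. If $y\in\Delta_{3/2}$, we apply this to $v_x-\kappa_x$, which is
holomorphic on $\Delta_2$. If $y\in M\setminus\Delta_{3/2}$, we apply it to
$v_x$, and we use that $|\kappa_x|\leq CN^de^{-\gamma N/32}$ outside
$\Delta_{5/4}$. In both cases $|v_x(y)-\kappa_x(y)|\leq Ce^{-c'N}$. After
complex conjugation, this reads
\begin{equation}\label{eq:local}
  S_N(x,y)=\chi(y)\Psi^N(x,y)\sum_{k\leq cN}N^{d-k}a_k(x,y)+O(e^{-c'N}),
\end{equation}
uniformly for $x\in\Delta_1$ and $y\in M$. The $a_k$ are given by
\eqref{eq:formula}, and $|a_k|\leq C(Kk)^k$ by Lemma \ref{lem:powers}.

\medskip
\noindent\textbf{Third step: gluing.}
Cover $M$ by the polydiscs $\Delta_1$ of finitely many charts, and use the
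same $K$ and $c$ for all of them. Choose $\eta>0$ such that every geodesic
ball of radius $2\eta$ lies in one of these polydiscs.

By \eqref{eq:local}, $\sum_kN^{d-k}a_k(x,x)$ is the asymptotic expansion of
$S_N(x,x)$, so $a_k(x,x)$ does not depend on the chart. If a geodesic ball
$B$ lies in two of the polydiscs, the two functions $a_k$ then agree on
$B\times B$, because they are holomorphic in $(x,\bar y)$ and agree on the
diagonal. Hence $a_k$ is well defined on $\{\dist(x,y)<\eta\}$, by using any
polydisc which contains $B(x,\eta)$.

Let $U=\{\dist(x,y)<\eta/2\}$. By Remark \ref{rem:symbols},
$a\in S^{r,R}_m(U)$ for any given $m$ and all large $r,R$, and we may
decrease $c$ so that $c<1/R$. Given $x\in M$, apply \eqref{eq:local} in a
chart where $B(x,2\eta)\subset\Delta_1$. If $(x,y)\in U$, then $\chi(y)=1$.
Otherwise $\chi(y)\Psi^N(x,y)$ is exponentially small, by
\eqref{eq:positive}. This proves Theorem \ref{thr:Bergman}.\qed

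\begin{rem}[The sphere]
Let $d=1$ and $\psi(y,w)=\log(1+yw)$. With $y=x+z$, one finds
$\mu=(1+yw)^{-2}$ and $H=(1+xw)^{-1}(1+yw)^{-1}$. Then
\[
  A=1+\frac{zw}{1+xw},\qquad\mu H^{-1}\delta A=\frac{w}{1+yw},\qquad
  PA=1,\qquad P^2A=0.
\]
Formula \eqref{eq:formula} gives the exact kernel $S_N=(N+1)\Psi^N$.
\end{rem}

\section{Applications to Toeplitz operators}\label{sec:Toeplitz}

Theorems \ref{thr:calculus} and \ref{thr:decay} come from Lemma
\ref{lem:reduction} with other choices of density. In charts, we now write
symbols as holomorphic functions of $(x,\bar y)$.

\subsection{The product of two kernels}

The next statement contains the Wick rule and the main estimate of
\cite{Cha}.

\begin{prop}\label{prop:Wick}
In a chart as in Subsection \ref{sec:local}, there are operators
\begin{equation}\label{eq:Wick}
  B_n(f,g)(x,\xi)=\sum_{|\alpha|,|\beta|\leq n}\Gamma_{n\alpha\beta}\,
  \frac{\partial_\xi^\alpha f}{\alpha!}\,\frac{\partial_x^\beta g}{\beta!},
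  \qquad|\Gamma_{n\alpha\beta}|\leq C^{n+1}n!,
\end{equation}
with holomorphic coefficients on $\Delta_1\times\Delta_1$ and
$B_0(f,g)=fg$, such that the following holds for small $c$. Uniformly for
$f,g$ holomorphic and bounded by $1$ on $\Delta_5\times\Delta_5$, and for
$x,x'\in\Delta_1$,
\begin{multline}\label{eq:product}
  N^d\int\chi(y)\,\Psi^N(x,y)\cdot\Psi^N(y,x')\,
  f(x,\bar y)g(y,\bar x')\rho(y,\bar y)\,\dd y\\
  =\Psi^N(x,x')\sum_{n\leq cN}N^{-n}B_n(f,g)(x,\bar x')+O(e^{-c'N}).
\end{multline}
\end{prop}

\begin{proof}
We treat $\xi=\bar x'$ as a holomorphic parameter and set
\[
  \mu=\overline{\det H(\bar\xi,\bar w-\bar\xi,\bar x+\bar z)},\qquad
  A=f(x,w)\,g(x+z,\xi)\,\rho(x+z,w)/\mu .
\]
Then $\mu$ is a density, uniformly in $\xi$. Define
$B_n(f,g)(x,\xi)=(P^nA)(x,0,\xi)$. Since $\mu(x,0,\xi)=\rho(x,\xi)$, we have
$B_0(f,g)=fg$.

The operator $P$ lowers the order of vanishing along $\{z=0\}$ by at most
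one, and likewise along $\{w=\xi\}$. In $B_n(f,g)$ we may thus replace $f$
and $g$ by their Taylor polynomials of degree $n$, in $w-\xi$ and in $z$
respectively. This gives \eqref{eq:Wick}, with
$\Gamma_{n\alpha\beta}=P^n\big((w-\xi)^\alpha z^\beta\rho/\mu\big)(x,0,\xi)$.
The bound follows from Lemma \ref{lem:powers}.

The product $\Psi^N(x,y)\cdot\Psi^N(y,x')$ equals
$\langle\sigma_{x'}^N(y),\sigma_x^N(y)\rangle$ times a unit vector
independent of $y$. Up to this vector, the left-hand side of
\eqref{eq:product} is $I_N(\mu A)$ for $u=\sigma_{x'}^N$. By Lemma
\ref{lem:reduction} it equals, up to $O(e^{-c'N})$,
\[
  N^d\int\chi(y)\,\langle\sigma_{x'}^N(y),\sigma_x^N(y)\rangle\,
  b(x,\bar y)\,\overline{\det H(x',y-x',\bar y)}\,\dd y .
\]
This is the complex conjugate of $I_N(\det H)$, taken at the base point $x'$
for the holomorphic section $\overline{b(x,\bar y)}\sigma_x^N(y)$. By Lemma
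\ref{lem:repro} it equals
$\langle\sigma_{x'}^N(x'),\sigma_x^N(x')\rangle\,b(x,\bar x')+O(e^{-c'N})$,
which gives \eqref{eq:product}.
\end{proof}

Take $x=x'$ and polynomials $f,g$ in \eqref{eq:product}. By uniqueness of
asymptotic expansions, the operators $B_n$ of a chart agree on the diagonal
with those of any smaller chart contained in its polydisc $\Delta_1$. They
are therefore independent of the chart on the diagonal, and they glue near
the diagonal as in Subsection \ref{sec:proof}. The bounds in
\eqref{eq:Wick} persist under a holomorphic change of coordinates, as one
sees by applying \eqref{eq:Wick} and Cauchy's inequalities to the new
monomials.

From now on, $U$ is relatively compact in a fixed neighbourhood of the
diagonal on which $a$ is an analytic symbol and
$\|\Gamma_{n\alpha\beta}\|_{C^j}\leq C^{n+j+1}n!\,j!$. We set
\[
  (f\sharp g)_k=\sum_{n+l+l'=k}B_n(f_l,g_{l'}).
\]

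\subsection{Composition and inversion}

\begin{proof}[Proof of Theorem \ref{thr:calculus}]
\textbf{Continuity.} Let $f\in S^{r,R}_m(U)$ and $g\in S^{2r,2R}_m(U)$ have
norm $1$, with $r\geq1$. For $|\alpha|\leq n$ and $i\geq0$, one has
\[
  \frac{(i+|\alpha|)!}{\alpha!}\leq d^n\,\frac{(i+n)!}{n!}
  \leq(3d)^n\Big(\frac32\Big)^i\,i!\,.
\]
Hence, for $|\alpha|,|\beta|\leq n$,
\begin{align*}
  \|\partial^\alpha f_l\|_{C^{j_1}}/\alpha!
  &\leq(3dr)^n(3r/2)^{j_1}(3R/2)^l\,(j_1+l)!,\\
  \|\partial^\beta g_{l'}\|_{C^{j_2}}/\beta!
  &\leq(2dr)^n(2r)^{j_2}(2R)^{l'}\,
  \frac{(j_2+l'+n)!}{n!\,(j_2+l'+1)^m}.
\end{align*}
If $j=j_0+j_1+j_2$ and $k=n+l+l'$, then
\[
  j!\,\frac{(j_1+l)!}{j_1!}\,\frac{(j_2+l'+n)!}{j_2!}\leq(j+k)!,
  \qquad\frac{j+k+1}{j_2+l'+1}\leq1+j_0+j_1+l+n.
\]
There are at most $4^{dn}$ pairs $(\alpha,\beta)$ in \eqref{eq:Wick}. The
Leibniz formula, with $j_0$ derivatives on $\Gamma_{n\alpha\beta}$, now
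gives
\[
  \|f\sharp g\|_{S^{2r,2R}_m}\leq C\sum_{j_0,j_1,l,n\geq0}
  \Big(\frac Cr\Big)^{j_0}\Big(\frac34\Big)^{j_1+l}
  \Big(\frac{Cr^2}R\Big)^n(1+j_0+j_1+l+n)^m,
\]
with $C$ independent of $r,R,m$. The series converges for $r\geq2C$ and
$R\geq2Cr^2$.

\medskip
\noindent\textbf{Composition.} Cover $M$ by the polydiscs $\Delta_1$ of
finitely many charts such that $\Delta_5\times\Delta_5\subset U$. If $x$ and
$x'$ lie in no common polydisc, their distance is bounded below. The kernels
of $T_N^{cov}(f)T_N^{cov}(g)$ and $T_N^{cov}(f\sharp g)$ are then both
exponentially small at $(x,x')$.

Otherwise, inserting $\chi(y)$ in the integral which defines the composition
causes an exponentially small error. We apply \eqref{eq:product} to the
bounded functions $f(N)$ and $g(N)$, and obtain the kernel
\[
  N^d\Psi^N\sum_{n,l,l'\leq cN}N^{-n-l-l'}B_n(f_l,g_{l'})+O(e^{-c'N}).
\]
By Remark \ref{rem:symbols} we may take $c$ small, depending only on $U$ and
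$R$. Each term of the sum is then $O(2^{-n-l-l'})$, so the terms with
$n+l+l'>cN$ can be discarded. What remains is the kernel of
$T_N^{cov}(f\sharp g)$. Since $M$ is compact, uniform bounds on kernels give
bounds on operator norms.

\medskip
\noindent\textbf{Inversion.} We solve $f\sharp g=a$ by the argument of
\cite[Section 3]{Cha}. The equation reads
\[
  g_k=\frac{a_k}{f_0}-\sum_{i=1}^kQ_ig_{k-i},\qquad
  Q_i=\frac1{f_0}\sum_{n+l=i}B_n(f_l,\cdot).
\]
Thus $g_k$ is a sum of $2^k$ terms $\pm Q_{i_1}\cdots Q_{i_p}(a_l/f_0)$, with
$i_1+\dots+i_p+l=k$.

Around each point of $U$, the Taylor series of the $f_l$ and $a_l$ converge
on a polydisc of fixed radius $3\tau_0\leq1$. There they are bounded by
$C^{l+1}l!$, and $|f_0|\geq1/C$. Consider the sup norms on concentric
polydiscs. By \eqref{eq:Wick} and Cauchy's inequalities, $Q_i$ has norm at
most $(Ci/\tau)^i$ from radius $s\leq2\tau_0$ to radius $s-\tau$. Choosing
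$\tau=i\tau_0/k$ for each factor $Q_i$, we obtain $|g_k|\leq C(Ck)^k$ on the
polydisc of radius $\tau_0$.

By Cauchy's inequalities, $g\in S_0^{r_0,R_0}(U)$ for some $r_0,R_0$. The
first part and Theorem \ref{thr:Bergman} give
$T_N^{cov}(f)T_N^{cov}(g)=S_N+O(e^{-c'N})$. Finally, for $r\geq2^mr_0$ and
$R\geq2^mR_0$, one has $\|g\|_{S^{r,R}_m}\leq\|g\|_{S_0^{r_0,R_0}}$, while
$\|f\|_{S^{r,R}_m}\geq\sup|f_0|>0$. This gives the last inequality of the
theorem.
\end{proof}

\subsection{Decay of eigenfunctions}

\begin{proof}[Proof of Theorem \ref{thr:decay}]
By compactness, it is enough to bound $u=u_N$ near a point where $f\neq E$.
Choose a chart centred there, so small that the holomorphic extension
$\widetilde f$ of $f$ is bounded on $\Delta_5\times\Delta_5$ and stays away
from $E$. For large $N$,
\[
  \mu=\big(\widetilde f(x+z,w)-\lambda_N\big)\rho(x+z,w)
\]
is a density, with bounds independent of $N$. Let $b$ be associated with
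$A=\det H/\mu$ as in Lemma \ref{lem:reduction}, and define $\kappa_x$ by
\eqref{eq:kappa}. Then \eqref{eq:almost-holo} still holds, and Lemmas
\ref{lem:repro} and \ref{lem:reduction} give, for $x\in\Delta_1$,
\[
  u_x(x)=I_N(\mu b)+O(e^{-c'N})
  =\langle(f-\lambda_N)u,\kappa_x\rangle+O(e^{-c'N}).
\]
The eigenvalue equation says that $(f-\lambda_N)u$ is orthogonal to
$H^0(M,L^{\otimes N})$. We may therefore replace $\kappa_x$ by
$\kappa_x-S_N\kappa_x$, and \eqref{eq:almost-holo} yields
$|u(x)|=|u_x(x)|\leq Ce^{-c'N}$.
\end{proof}

\end{document}
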